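\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{teo}{\sc Theorem}[section]
\newtheorem{cor}{\sc Corollary}[section]
\newtheorem{lemma}{\sc Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Van}{\operatorname{Van}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ca}{\mathcal{C}}
\newcommand{\bn}{{\bf n}}

\title{Alternating Nikishin systems are totally positive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fidalgo and L\'opez Lagomasino proved that Nikishin systems are perfect by bounding the number of zeros of a linear form in terms of the degrees of its coefficients. We prove that if one point separates every two consecutive generating intervals, then the linear forms obey Descartes' rule of signs, so that the degrees play no role. This condition on the intervals is also necessary. For intervals in arbitrary position we extend perfectness to a class of lacunary coefficients, with no moment conditions on the generating measures. As an application, Markov's theorem and the convergence of simultaneous quadrature rules are obtained for every sequence of multi-indices.
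\end{abstract}

\maketitle

\noindent{\it A.M.S. Subject Classification.} Primary: 41A21, 42C05; Secondary: 15B48, 30E10.

\section{Introduction}

\subsection{Some historical remarks.}
In Mahler's theory \cite{Mah}, a system of functions is perfect when its Hermite--Pad\'e polynomials have the largest possible degrees for every multi-index. Nikishin \cite{Nik} introduced the systems that bear his name and proved this normality property near the diagonal. Driver and Stahl \cite{DS} proved it for multi-indices with decreasing components. After further partial results (see \cite{FIL}), Fidalgo and L\'opez Lagomasino \cite{FL1} showed that Nikishin systems are perfect.

Two later extensions concern us. In \cite{FL2}, the same authors allowed unbounded and touching supports. They assumed that the $k$-th generating measure has $2^k+1$ finite moments and that the points of contact carry no mass. Recently, Kozhan \cite{K2} showed that a Nikishin system of two measures remains perfect when one of the two is multiplied by $x-c$, where $c$ separates the generating supports. We shall see that this is one instance of a rule of signs which holds for any number of measures.

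\subsection{Nikishin systems.}
Let $\Delta_0,\dots,\Delta_m$ be closed nondegenerate intervals, bounded or not, such that consecutive ones have disjoint interiors. For $j=1,\dots,m$, let $\sigma_j$ be a Borel measure of constant sign whose support is infinite and lies in $\Delta_j$. For $1\le j\le k\le m$, put
\begin{equation}\label{def}
\widehat s_{j,k}(z)=\int\!\cdots\!\int\frac{d\sigma_j(t_j)\cdots d\sigma_k(t_k)}{(z-t_j)(t_j-t_{j+1})\cdots(t_{k-1}-t_k)},\qquad z\in\C\setminus\Delta_j .
\end{equation}
We assume only that these integrals converge absolutely. The functions
\[ f_0=1,\qquad f_k=\widehat s_{1,k},\quad k=1,\dots,m, \]
form a {\bf Nikishin system} on $\Delta_0$. They have no zeros in $\C\setminus\Delta_1$. The system is {\bf classical} if the intervals are bounded and consecutive ones are disjoint, as in \cite{FL1}. Given a further measure $\sigma_0$ on $\Delta_0$, the associated Nikishin system of measures is $ds_k=f_k\,d\sigma_0$, $k=0,\dots,m$.

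The central result of \cite{FL1}, from which perfectness follows, is its Theorem 1.1. It concerns a classical system and a multi-index $\bn=(n_0,\dots,n_m)\in\mathbb Z_+^{m+1}$, with $|\bn|=n_0+\dots+n_m$. It states that a nontrivial linear form
\begin{equation}\label{form}
\mathcal L=p_0f_0+\dots+p_mf_m,\qquad \deg p_k\le n_k-1,
\end{equation}
has at most $|\bn|-1$ zeros in $\C\setminus\Delta_1$. Here and below, polynomials have real coefficients, and nontrivial means that they are not all zero.

A point $c$ {\bf separates} two intervals if they lie in opposite closed half-lines with end point $c$. The system {\bf alternates about} $c$ if $c$ is not interior to $\Delta_0$ and separates $\Delta_{j-1}$ from $\Delta_j$ for all $j=1,\dots,m$. Every system with $m=1$ alternates about some point. So does every system with $\Delta_0=\Delta_2=\cdots$ and $\Delta_1=\Delta_3=\cdots$.

\subsection{Statement of the main results.}
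Given $c$ outside the interior of $\Delta_0$, define in that interior
\[ u_{(m+1)a+m-k}(x)=|x-c|^a\,|f_k(x)|,\qquad a\in\mathbb Z_+,\quad k=0,\dots,m. \]
Thus $u_0,u_1,\dots$ is the sequence $|f_m|,\dots,|f_1|,1,|x-c||f_m|,\dots$ Its finite linear combinations are exactly the linear forms (\ref{form}).

\begin{teo}\label{T1}
{\rm(i)} Suppose that the system alternates about $c$. Then the number of zeros of a nontrivial form $\sum_j\alpha_ju_j$ in the interior of $\Delta_0$, counted with multiplicity, is at most the number of sign changes in $\alpha_0,\alpha_1,\dots$ If $\Delta_0\subset[c,\infty)$, then
\[ \det\big(u_{j_l}(x_i)\big)_{i,l=1}^N>0 \]
for all $j_1<\dots<j_N$ and all interior points $x_1<\dots<x_N$ of $\Delta_0$.

{\rm(ii)} Conversely, let the system be classical, with $\Delta_j$ the convex hull of $\supp\sigma_j$ for $j\ge1$. If the functions $u_j$ can be linearly ordered in some way so that this rule of signs holds, then the system alternates about $c$.
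\end{teo}

In particular, a form with $N$ nonzero terms has at most $N-1$ zeros in the interior of $\Delta_0$, whatever its exponents are. The AT property proved in \cite{FL1,FL2} is the case where the exponents attached to each $f_k$ are $0,\dots,n_k-1$.

For $m=1$, part (i) is close to the total nonnegativity of Hurwitz matrices; see \cite{Kem,Dy}. A related positivity, that of the recurrence coefficients of Nikishin systems on star-like sets, is proved in \cite[Theorem 3.5]{LM}.

By part (ii), the full rule cannot hold for all Nikishin systems. For instance, it fails for every $c$ when a classical system has $\Delta_0,\Delta_1,\Delta_2$ placed from left to right. Nevertheless, the theorem of \cite{FL1} can be strengthened for every position of the intervals.

\begin{teo}\label{T2}
Let an arbitrary Nikishin system be given.

{\rm(i)} Let $c_i$ separate $\Delta_i$ from $\Delta_{i+1}$ for $i<m$, and let $c_m$ not be interior to $\Delta_m$. Let $\lambda$ be a permutation of $(0,\dots,m)$. For each $i$, let $E_i$ be a space of polynomials spanned by finitely many powers of $x-c_i$. Assume that, whenever $i<k$ and $0\ne p\in E_k$,
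\begin{equation}\label{hyp}
E_i \text{ contains all polynomials of degree at most }
\begin{cases}\deg p,&\lambda(i)<\lambda(k),\\ \deg p+1,&\lambda(i)>\lambda(k).\end{cases}
\end{equation}
Then every nontrivial form in $\sum_iE_if_{\lambda(i)}$ has at most $\sum_i\dim E_i-1$ distinct zeros in the interior of $\Delta_0$.

{\rm(ii)} Every nontrivial form {\rm(\ref{form})} has at most $|\bn|-1$ zeros in $\C\setminus\Delta_1$.
\end{teo}

Given $\bn$, let $\lambda$ arrange its components in decreasing order, keeping equal components in their original order. We call this the {\bf sorting permutation} of $\bn$. The spaces $E_i=\{p:\deg p<n_{\lambda(i)}\}$ satisfy (\ref{hyp}), so part (i) contains the AT property. It also shows, for example, that we may add to the coefficient of largest degree any $e$ further powers of $x-c_0$. The bound then grows by only $e$, however large those powers are.

Part (ii) is \cite[Theorem 1.1]{FL2} without the conditions on moments and mass points. We do not know a complete description of the lacunary spaces that satisfy the bound in (i) when the system does not alternate.

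For mixed type approximation, take two Nikishin systems on the same interval $\Delta_0$, distinguished by the superscripts $1$ and $2$. Let $\sigma_0$ be a positive measure with infinite support in $\Delta_0$. We assume that the functions below are finite $\sigma_0$-almost everywhere and that their products are integrable.

\begin{cor}\label{C1}
{\rm(i)} Let $V^1,V^2$ be spaces of equal dimension given by Theorem {\rm\ref{T2}(i)} for the two systems. Then the pairing $\int gh\,d\sigma_0$ is nondegenerate on $V^1\times V^2$. In particular, the pair of systems is mixed type perfect.

{\rm(ii)} If both systems alternate about $c$, then all minors of the matrix
\[ \Big(\int u_i^2u_j^1\,d\sigma_0\Big)_{i,j\ge0} \]
are positive. Hence, for any finite sets $I,J\subset\mathbb Z_+$ with $|J|=|I|+1$, the nontrivial form $\sum_{j\in J}\alpha_ju^1_j$ orthogonal to all $u_i^2$, $i\in I$, is unique up to a constant factor. Its coefficients are nonzero and alternate in sign.

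{\rm(iii)} If a system alternates about $c$, then $((x-c)^{a_0}s_0,\dots,(x-c)^{a_m}s_m)$ is perfect for all $a_0,\dots,a_m\in\mathbb Z_+$.
\end{cor}

Theorems 1 and 2 of \cite{K2} are the cases $m=1$, $(a_0,a_1)=(0,1)$ and $(1,0)$ of part (iii).

We turn to the convergence of type II approximants. Let the system be classical, let $\sigma_0$ be finite, and put $\widehat s_k(z)=\int ds_k(x)/(z-x)$. Let $Q_\bn$ be the monic polynomial of degree $|\bn|$ for which there are polynomials $P_{\bn,k}$ with
\[ Q_\bn\widehat s_k-P_{\bn,k}=\mathcal O(z^{-n_k-1}),\qquad z\to\infty,\quad k=0,\dots,m. \]
Its zeros $x_{\bn,j}$ are simple and lie in $\Delta_0$. Write $\beta_{\bn,k,j}$ for the residue of $P_{\bn,k}/Q_\bn$ at $x_{\bn,j}$.

In \cite[Corollary 1.1]{FL1}, which extends \cite{Nik,BL}, the convergence $P_{\bn,k}/Q_\bn\to\widehat s_k$ is proved when all $n_j\ge|\bn|/(m+1)-C|\bn|^\kappa$, $\kappa<1$. Another general sufficient condition is given in \cite{BFF}. The simultaneous quadrature rules with weights $\beta_{\bn,k,j}$ are shown in \cite[Corollary 1.2]{FL1} to converge along the multi-indices $(n,n+1,\dots,n+1)$; see also \cite{FIL}. In fact, no condition on the multi-indices is needed for either result.

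\begin{teo}\label{T3}
Let the system be classical, and let $\varphi$ map $\overline\C\setminus\Delta_0$ conformally onto the unit disk with $\varphi(\infty)=0$. For each $\eta\in(0,1)$ there is a constant $C_\eta$ such that, for all $\bn\ne0$ and $k=0,\dots,m$,
\begin{equation}\label{markov}
\Big|\widehat s_k(z)-\frac{P_{\bn,k}(z)}{Q_\bn(z)}\Big|\le C_\eta\Big(\frac{|\varphi(z)|}{\eta}\Big)^{|\bn|+n_k+1},\qquad|\varphi(z)|\le\eta .
\end{equation}
Moreover, $\sup_\bn\sum_j|\beta_{\bn,k,j}|<\infty$, and
\[ \lim_{|\bn|\to\infty}\sum_j\beta_{\bn,k,j}\,g(x_{\bn,j})=\int g\,ds_k \]
for every bounded Borel function $g$ on $\Delta_0$ that is continuous $\sigma_0$-almost everywhere.
\end{teo}

Thus the approximants converge geometrically on compact subsets of $\overline\C\setminus\Delta_0$ along every sequence with $|\bn|\to\infty$, even if some components stay bounded. We do not claim that the rate is optimal. Near the diagonal, the one in \cite{FL1} can be better.

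\section{Proof of Theorem \ref{T1}}

For a compact interval $\Delta$, let $\mathcal M(\Delta)$ be the class of finite measures of constant sign with infinite support contained in $\Delta$. We write $\Ca(g\rho)(z)=\int g(t)\,d\rho(t)/(z-t)$ and $\widehat\rho=\Ca(\rho)$. The first lemma is a variant of \cite[Lemma 2.1]{FL1}.

\begin{lemma}\label{L1}
Let $\rho\in\mathcal M(\Delta)$, and let $g$ be holomorphic near $\Delta$ and real on $\Delta$. Let $F$ be holomorphic in $\C\setminus\Delta$ and real on $\mathbb R\setminus\Delta$, with $F=\mathcal O(z^{\nu-1})$ at $\infty$, $\nu\in\mathbb Z$.

{\rm(a)} $F-\Ca(g\rho)$ is a polynomial if and only if $F-g\widehat\rho$ extends holomorphically to a neighborhood of $\Delta$.

{\rm(b)} Suppose that this is so. Let $w$ be a real polynomial with no zeros on $\Delta$, such that $\deg w\ge\nu$ and $F/w$ is holomorphic off $\Delta$. Then $F/w=\Ca(g\rho/w)$ and
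\[ \int t^jg(t)\,\frac{d\rho(t)}{w(t)}=0,\qquad 0\le j<\deg w-\nu . \]
In particular, if $g\not\equiv0$, it has at least $\deg w-\nu$ sign changes in the interior of $\Delta$.
\end{lemma}

{\bf Proof.} The function
\[ g\widehat\rho-\Ca(g\rho)=\int\frac{g(z)-g(t)}{z-t}\,d\rho(t) \]
is holomorphic near $\Delta$, so (a) follows from Liouville's theorem. Apply (a) to $F/w$ and $g/w$. The resulting polynomial vanishes at $\infty$, hence is zero. Expanding at $\infty$ gives the orthogonality relations, and these force the sign changes. \hfill$\Box$

\medskip
We also need Fekete's lemma; see \cite[Lemma 2.1]{Pin}.

\begin{lemma}\label{L2}
Let a real matrix have $N$ rows and at least $N$ columns. Suppose that all minors of order $N-1$ taken from its first $N-1$ rows are positive, and that all minors of order $N$ with consecutive columns are positive. Then all minors of order $N$ are positive.
\end{lemma}

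After a translation and, if necessary, a reflection, we may assume that $c=0$ and $\Delta_0\subset[0,\infty)$. For $0<x_1\le\dots\le x_N$, put
\[ D(g_1,\dots,g_N)=\det\big(g_l[x_1,\dots,x_i]\big)_{i,l=1}^N, \]
where the brackets denote divided differences. For distinct points this equals $\det(g_l(x_i))/\Van(x)$, where $\Van(x)=\prod_{i<j}(x_j-x_i)$. In all cases, $D\ne0$ means that no nontrivial combination of the $g_l$ vanishes at $x_1,\dots,x_N$, with multiplicities.

The Cauchy--Vandermonde formula states that, for $t_l\ge0$ and $p+e=N$,
\begin{equation}\label{CV}
D\Big(\frac1{x+t_1},\dots,\frac1{x+t_p},1,x,\dots,x^{e-1}\Big)=\frac{\Van(t)}{\prod_{i,l}(x_i+t_l)} .
\end{equation}
The induction in the next proof is the one used by Kozhan \cite{K1}, following Coussement and Van Assche, for nearly decreasing multi-indices. The point here is that it gives the same sign for all blocks of consecutive functions $u_j$.

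\begin{lemma}\label{L3}
If the system alternates about $0$, then $D(u_j,u_{j+1},\dots,u_{j+N-1})>0$ for all $j\ge0$, $N\ge1$ and $0<x_1\le\dots\le x_N$.
\end{lemma}

{\bf Proof.} Let $\mu$ be the image of $|\sigma_1|$ under $t\mapsto-t$. Put $G_1=1$ and $G_k(t)=|\widehat s_{2,k}(-t)|$ for $k\ge2$. Then
\[ |f_k(x)|=\int_{[0,\infty)}\frac{G_k(t)\,d\mu(t)}{x+t},\qquad x>0,\quad k=1,\dots,m. \]
Up to sign, $G_1,\dots,G_m$ is a Nikishin system on $[0,\infty)$ with $m-1$ generating measures, and it alternates about $0$. We use induction on $m$. For $m=0$ the determinant is a product of powers of the $x_i$.

Multiplying all the functions by $x^a$, $a\in\mathbb Z$, multiplies $D$ by $\prod x_i^a$. So we may assume that $0\le j\le m$. The block then consists of the monomials $1,x,\dots,x^{e-1}$, for some $e\ge0$, and of functions
\[ x^{a_l}|f_{k_l}(x)|,\qquad k_l\ge1,\quad 0\le a_l\le e,\quad l=1,\dots,p. \]
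Exactly $a_l$ of the monomials precede the $l$-th of these functions. Moreover, the functions $t^{a_l}G_{k_l}(t)$, $l=1,\dots,p$, are consecutive in the sequence attached to $G_1,\dots,G_m$. If $p=0$, then $D=1$, so let $p\ge1$.

Move the monomials to the end, which produces the sign $\prod_l(-1)^{a_l}$. Then take the $p$ integrals out of the determinant. They converge absolutely, because the divided differences of $x^a/(x+t)$ are $\mathcal O(1/(1+t))$. In the integrand we may replace $x^{a_l}/(x+t_l)$ by $(-t_l)^{a_l}/(x+t_l)$, since the difference is a polynomial in $x$ of degree less than $e$. The signs cancel, and (\ref{CV}) gives
\begin{align*}
D&=\int\frac{\Van(t)}{\prod_{i,l}(x_i+t_l)}\prod_{l=1}^pt_l^{a_l}G_{k_l}(t_l)\,d\mu(t_l)\\
&=\int_{t_1<\dots<t_p}\frac{\Van(t)\,\det\big(t_i^{a_l}G_{k_l}(t_i)\big)}{\prod_{i,l}(x_i+t_l)}\,d\mu(t_1)\cdots d\mu(t_p).
\end{align*}
By the induction hypothesis, the last determinant is positive when $t_1>0$. If $\mu$ has mass at $0$, then the $G_k$ are finite and continuous at $0$, so the determinant is nonnegative when $t_1=0$. Since $\supp\mu$ is infinite, $D>0$. \hfill$\Box$

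\medskip
{\bf Proof of Theorem \ref{T1}(i).} Apply Lemmas \ref{L2} and \ref{L3} to the matrix $(u_j[x_1,\dots,x_i])_{i,j}$, with induction on $N$. We obtain
\[ D(u_{j_1},\dots,u_{j_N})>0,\qquad j_1<\dots<j_N, \]
which contains the assertion about determinants.

Suppose that $(\alpha_j)$ has $S$ sign changes. Grouping consecutive terms of equal sign, write $\sum\alpha_ju_j=\pm\sum_{b=0}^S(-1)^bv_b$, where each $v_b$ is a positive combination of the $u_j$ in the $b$-th group. By multilinearity, $D(v_0,\dots,v_S)>0$. Hence the form cannot have $S+1$ zeros. \hfill$\Box$

\medskip
{\bf Proof of Theorem \ref{T1}(ii).} We first identify the order. Fix $x_1<x_2$ in the interior of $\Delta_0$, and put $\gamma(u)=\log(u(x_2)/u(x_1))$. A combination of two of the $u_j$ has at most one zero, so the numbers $\gamma(u_j)$ are distinct.

Let $u,v,w$ be three of the functions, in the given order. Some nontrivial combination of them vanishes at $x_1$ and $x_2$, and its coefficients must have two sign changes. So $v$ agrees at both points with a positive combination of $u$ and $w$, and $\gamma(v)$ lies between $\gamma(u)$ and $\gamma(w)$. Therefore the given order is that of the numbers
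\[ \gamma(x^a|f_k|)=a\gamma(x)+\gamma(|f_k|),\qquad \gamma(x)>0, \]
or its reverse.

We now prove by induction on $r$ that $(-1)^r\Delta_r\subset[0,\infty)$. This holds for $r=0$, so let $r\ge1$. Fix an even integer $J$ so large that, for each $k<r$, exactly one function $x^a|f_k|$ lies between $x^J|f_r|$ and $x^{J+1}|f_r|$. Let $N\ge J+2$ exceed all these exponents $a$. Choose a nontrivial form
\[ \sum_{k=0}^rp_kf_k,\qquad \deg p_k<N\ \ (k<r),\qquad p_r\in\operatorname{span}\{x^J,x^{J+1}\}, \]
with $rN+1$ zeros in the interior of $\Delta_0$. By the rule of signs, its $rN+2$ coefficients are nonzero and alternate. Exactly $r$ of them lie between the two coefficients of $p_r$. Hence $p_r$ is a nonzero multiple of $x^J(x-\xi)$, with $(-1)^r\xi>0$.

Put $A_i=p_i+\sum_{k=i+1}^rp_k\widehat s_{i+1,k}$. Then $A_i=\mathcal O(z^{N-1})$, and $A_i-\Ca(A_{i+1}\sigma_{i+1})$ is a polynomial. Since $A_r=p_r\neq0$, no $A_i$ vanishes identically. Repeated use of Lemma \ref{L1}(b) shows that $A_i$ has at least $(r-i)N+1$ zeros in $\Delta_i$. Let $w$ be a polynomial of degree $N+1$ formed with zeros of $A_{r-1}$ in $\Delta_{r-1}$. The same lemma gives
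\begin{equation}\label{mean}
\xi\int t^J\frac{d|\sigma_r|(t)}{|w(t)|}=\int t^{J+1}\frac{d|\sigma_r|(t)}{|w(t)|}.
\end{equation}
In particular, $\xi\in\Delta_r$.

Suppose that $r$ is odd; the other case is symmetric. Then $\Delta_{r-1}\subset[0,\infty)$ and $\xi<0$, so $\Delta_r$ lies to the left of $\Delta_{r-1}$. Assume that $b=\max\Delta_r>0$, and let $B=\max\Delta_{r-1}$. We have
\[ |w(t)|\ge|w(0)|\quad(t\le0),\qquad |w(t)|\le\Big(1-\frac b{2B}\Big)^{N+1}|w(0)|\quad(b/2\le t\le b). \]
Since $b\in\supp\sigma_r$, the right side of (\ref{mean}) is positive for large $N$. This contradicts $\xi<0$. \hfill$\Box$

\section{Proof of Theorem \ref{T2} and Corollary \ref{C1}}

To treat intervals in arbitrary position, we use the following form of the reduction theorem \cite[Theorem 1.3]{FL1}. It applies to every permutation, and it controls the polynomials that appear. A short independent proof is given in the next section.

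\begin{lemma}\label{L4}
Let the system be classical, and let $\lambda$ be any permutation of $(0,\dots,m)$. There exist measures $\rho_i\in\mathcal M(\Delta_i)$, $1\le i\le m$, and functions $h_{ik}$, $0\le i\le k\le m$, such that $h_{ii}=1$, $h_{0k}=f_{\lambda(k)}/f_{\lambda(0)}$ and
\begin{equation}\label{h}
h_{ik}=\ell_{ik}+\Ca(h_{i+1,k}\,\rho_{i+1}),\qquad i<k.
\end{equation}
Here $\ell_{ik}$ is a real polynomial of degree at most $1$, which is constant if $\lambda(i)<\lambda(k)$.
\end{lemma}

With $E_i$ as in Theorem \ref{T2}, put $V_i=\sum_{k\ge i}E_kh_{ik}$. For $p\in E_k$ and $k>i$, formula (\ref{h}) shows that $p\,h_{ik}-\Ca(p\,h_{i+1,k}\rho_{i+1})$ is a polynomial of degree at most $\deg p$, or at most $\deg p+1$ when $\lambda(i)>\lambda(k)$. By (\ref{hyp}) it belongs to $E_i$. Therefore
\begin{equation}\label{V}
V_i=E_i+\{\Ca(A\rho_{i+1}):A\in V_{i+1}\},\qquad i<m .
\end{equation}

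\begin{lemma}\label{L5}
Let the system be classical, and let each $c_i$ lie outside $\Delta_i$ and, if $i<m$, outside $\Delta_{i+1}$. Then $V_i$ is a Tchebyshev space on $\Delta_i$ of dimension $\sum_{k\ge i}\dim E_k$.
\end{lemma}

{\bf Proof.} For $i=m$ this is Descartes' rule for polynomials. Assume it for $i+1$. Let $B_1,\dots,B_p$ be a basis of $V_{i+1}$, and let $e=\dim E_i$. By (\ref{V}), $V_i$ is spanned by the $e$ powers that span $E_i$ and by the $p$ functions $\Ca(B_l\rho_{i+1})$. Their determinant at distinct points $x_1,\dots,x_{p+e}$ of $\Delta_i$ equals
\[ \int_{t_1<\dots<t_p}K(t)\,\det\big(B_l(t_j)\big)\,d\rho_{i+1}(t_1)\cdots d\rho_{i+1}(t_p). \]
Here $K(t)$ is the determinant, at the same points, of the $e$ powers and the functions $1/(x-t_l)$. The second factor has constant sign and does not vanish. So it suffices to show that $K(t)\ne0$, since $K$ then has constant sign by continuity.

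We may take $c_i=0$, $x_j>0$ and $t_l<0$. Let $w=\prod_l(x-t_l)$. A nontrivial combination of the functions in $K$, multiplied by $w$, is a nonzero polynomial $R+wq$ with $\deg R<p$ and $q\in E_i$. Multiplication by $x+|t_l|$ does not increase the number of sign changes in the coefficients of a polynomial. Thus $wq$, if nonzero, has at most $e-1$ sign changes, and $R+wq$ has at most $p+e-1$. It therefore cannot have $p+e$ positive zeros. \hfill$\Box$

\medskip
{\bf Proof of Theorem \ref{T2}.} Under the hypotheses of Lemma \ref{L5}, part (i) is the case $i=0$ of that lemma.

For a classical system, part (ii) is \cite[Theorem 1.1]{FL1}, and it can be recovered as follows. Let $\lambda$ be the sorting permutation of $\bn$, and put $A_i=\sum_{k\ge i}p_{\lambda(k)}h_{ik}$. Then $A_0=\mathcal L/f_{\lambda(0)}$ and $A_i=\mathcal O(z^{n_{\lambda(i)}-1})$. Let $j$ be the last index with $p_{\lambda(j)}\ne0$. If $A_0$ had $|\bn|$ zeros off $\Delta_1$, repeated use of Lemma \ref{L1}(b) would give at least $n_{\lambda(j)}$ zeros to $A_j=p_{\lambda(j)}$, which is impossible.

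We pass to an arbitrary system by approximation. For part (ii), choose the points $c_j$ in any admissible way. Put $\kappa_0=0$, and put $\kappa_{j+1}=\kappa_j+1$ or $\kappa_j-1$ according as $c_j$ lies to the right or to the left of $\Delta_j$. For small $\varepsilon>0$, restrict $\Delta_j$ and $\sigma_j$ to $[-1/\varepsilon,1/\varepsilon]$ and translate them by $\varepsilon\kappa_j$. Replace $c_j$ by $c_j+\varepsilon(\kappa_j+\kappa_{j+1})/2$.

The new intervals and points are as in Lemma \ref{L5}, and each factor $|t_j-t_{j+1}|$ in (\ref{def}) increases by $\varepsilon$. By dominated convergence, the new functions tend to the $f_k$ locally uniformly in $\C\setminus\Delta_1$. If a restricted measure has finite support, add to it a multiple of Lebesgue measure on its interval, of the same sign and so small that this convergence is preserved. Now keep fixed the coefficients of the polynomials with respect to the powers of $x-c_i$. Each form $\mathcal L$ in the theorem is then a locally uniform limit of forms for which the corresponding bound has been proved.

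We prove (ii) by induction on $m$, the case $m=0$ being clear. By Hurwitz's theorem, it suffices to show that a nontrivial form (\ref{form}) is not identically zero. If $\mathcal L\equiv0$, the Stieltjes inversion formula shows that
\[ p_1+\sum_{k\ge2}p_k\widehat s_{2,k} \]
vanishes $\sigma_1$-almost everywhere. Hence it vanishes on the infinite set $\supp\sigma_1\setminus\Delta_2$, where $\Delta_2=\emptyset$ if $m=1$. The induction hypothesis gives $p_1=\dots=p_m=0$, and then $p_0=0$.

For (i), let $V=\sum_iE_if_{\lambda(i)}$ and $e=\sum_i\dim E_i\ge1$. By approximation, each element of $V$ has at most $e-1$ sign changes in the interior of $\Delta_0$. Also, $V$ contains a function $u$ with no zeros there, namely $f_{\lambda(0)}$ times a power of $x-c_0$.

Suppose that a nontrivial $\mathcal L\in V$ has $e$ distinct zeros in the interior of $\Delta_0$. They are isolated, by (ii). Say that $\mathcal L/u$ changes sign at $s$ of them, has local minima at $d_+$ of them, and has local maxima at $d_-$ of them. For small $\delta>0$, the form $\mathcal L\mp\delta u$ has at least $s+2d_\pm$ sign changes. One of these two numbers is at least $s+d_++d_-=e$, a contradiction. \hfill$\Box$

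\medskip
{\bf Proof of Corollary \ref{C1}.} Andr\'eief's identity reads
\[ \det\Big(\int g_ih_l\,d\sigma_0\Big)=\int_{x_1<\dots<x_N}\det\big(g_i(x_j)\big)\det\big(h_l(x_j)\big)\,d\sigma_0(x_1)\cdots d\sigma_0(x_N). \]
In case (i), the integrand has a strict constant sign at interior points, by Theorem \ref{T2}. In case (ii), it is positive there, by Theorem \ref{T1}. By continuity, it keeps its sign in the weak sense at end points that carry mass. This proves the nondegeneracy in (i) and the positivity of the minors in (ii).

Consider a mixed type form for $(\bn_1;\bn_2)$, $|\bn_1|=|\bn_2|+1$. If one of its coefficients had defective degree, the form would lie in the kernel of one of the nondegenerate pairings. This gives perfectness. The rest of (ii) follows from Cramer's rule. For (iii), take the first system to consist of $f_0=1$ alone. The moment determinant of each multi-index is then, up to sign, one of the minors in (ii). \hfill$\Box$

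\section{Proof of Lemma \ref{L4}}

Let $Y=(y_{ik})_{i,k=0}^m$ be the upper triangular matrix with $y_{ii}=1$ and $y_{ik}=\widehat s_{i+1,k}$ for $i<k$. Its entries are holomorphic in the domain $\Omega=\C\setminus(\Delta_1\cup\dots\cup\Delta_m)$.

For $I\subset\{0,\dots,m\}$ with $|I|=r$, let $M_I$ be the minor of $Y$ with rows $0,\dots,r-1$ and columns $I$. Let $d(I)$ be the number of elements of $I$ that are at least $r$. The off-diagonal entries of $Y$ vanish at $\infty$, so
\[ M_I=\mathcal O(z^{-d(I)}). \]
Call $I$ {\bf good} if $M_I$ extends to a holomorphic function with no zeros in $\C\setminus\Delta_r$, and $z^{d(I)}M_I$ has a nonzero limit at $\infty$. The sets $\{0,\dots,r-1\}$ have $M_I=1$, and we count them as good.

Let $Y^\lambda$ be the matrix whose $k$-th column is column $\lambda(k)$ of $Y$. The {\bf initial sets} of $\lambda$ are the sets $\{\lambda(0),\dots,\lambda(r-1)\}$. If they are all good, Gaussian elimination gives a unique factorization $Y^\lambda=TH$ into matrices meromorphic in $\Omega$, with $T$ lower triangular and $H=(h_{ik})$ upper triangular with unit diagonal. Its entries are
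\begin{equation}\label{ratio}
h_{ik}=\pm\frac{M_{J\cup\{\lambda(k)\}}}{M_{J\cup\{\lambda(i)\}}},\qquad J=\{\lambda(0),\dots,\lambda(i-1)\},\quad k\ge i,
\end{equation}
and $h_{0k}=f_{\lambda(k)}/f_{\lambda(0)}$. Denote the rows of $H$ by $H_0,\dots,H_m$. We prove the following assertions by induction on the number of inversions of $\lambda$.
\begin{itemize}
\item[(A)] All initial sets of $\lambda$ are good.
\item[(B)] There are $\rho_i\in\mathcal M(\Delta_i)$ such that $H_i-\Ca(H_{i+1}\rho_{i+1})$ is a vector of real polynomials for $i=0,\dots,m-1$.
\end{itemize}

These assertions imply the lemma. Indeed, (B) gives (\ref{h}), with $\ell_{ik}$ the polynomial part of $h_{ik}$ at $\infty$. By (A) and (\ref{ratio}), $h_{ik}=\mathcal O(z)$ in all cases, and $h_{ik}=\mathcal O(1)$ if $\lambda(i)<\lambda(k)$.

For the identity permutation, $H=Y$ and $\rho_i=\sigma_i$. Any other permutation $\lambda'$ is obtained from a permutation $\lambda$ with one inversion fewer by exchanging two adjacent values $a=\lambda(r-1)<b=\lambda(r)$. Let $H$ and $\rho_i$ correspond to $\lambda$, and put $J=\{\lambda(0),\dots,\lambda(r-2)\}$. The only new initial set is $I=J\cup\{b\}$. Consider
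\[ h=h_{r-1,r}=\pm M_I/M_{J\cup\{a\}}. \]
Since $d(I)\ge d(J\cup\{a\})$, the function $h$ is bounded at $\infty$. By (B), $h=\ell+\widehat\rho_r$ with $\ell$ a real constant.

\medskip
{\bf First step: $I$ is good.} Suppose that $\lambda'$ fails to be increasing on $\{0,\dots,r-1\}$ or on $\{r,\dots,m\}$. Sorting these two parts gives a permutation with fewer inversions that has $I$ as an initial set. So $I$ is good by the induction hypothesis.

Otherwise, $b$ is the largest element of $I$ and $a$ is the smallest element outside $I$. As $a<b$, this forces $a<r\le b$, so $d(I)=d(J\cup\{a\})+1$. Then $h(\infty)=0$, that is, $h=\widehat\rho_r$. This function has no zeros in $\C\setminus\Delta_r$ and has a simple zero at $\infty$. Hence $M_I=\pm hM_{J\cup\{a\}}$ has the required properties. This proves (A) for $\lambda'$.

In both cases, $h$ has no zeros in $\C\setminus\Delta_r$. So one of the functions $\pm1/h$ maps the upper half plane into itself, and it is holomorphic and real on $\mathbb R\setminus\Delta_r$. By the Nevanlinna representation (see the appendix of \cite{KN}),
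\[ 1/h=\ell^*+\widehat\tau,\qquad\deg\ell^*\le1,\quad\tau\in\mathcal M(\Delta_r). \]
The support of $\tau$ is infinite because $h$ is not rational. Such inverse measures are also the basic tool of \cite{DS,FL1}.

\medskip
{\bf Second step: proof of {\rm(B)} for $\lambda'$.} Apart from the exchange of columns $r-1$ and $r$, which does not affect (B), the matrix corresponding to $\lambda'$ has the rows
\[ H'_{r-1}=H_{r-1}/h,\qquad H'_r=H_{r-1}-hH_r,\qquad H'_i=H_i\quad(i\ne r-1,r). \]
Put
\[ \rho'_{r-1}=h\rho_{r-1},\qquad\rho'_r=\tau,\qquad\rho'_{r+1}=-h\rho_{r+1}, \]
omitting any index outside $1,\dots,m$, and put $\rho_i'=\rho_i$ otherwise. These measures have constant sign, because $h$ has no zeros on $\Delta_{r\pm1}$. Only the relations (B) with $i=r-2,r-1,r$ need to be checked. Recall that $H_i$ is holomorphic off $\Delta_{i+1}$.

For $i=r-2$, it is enough to note that $H'_{r-1}\rho'_{r-1}=H_{r-1}\rho_{r-1}$.

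By Lemma \ref{L1}(a), $H_{r-1}-\widehat\rho_rH_r$ is holomorphic near $\Delta_r$. Hence so is $H'_r$. If $r<m$, then $H_r'$ is holomorphic off $\Delta_{r+1}$, and near $\Delta_{r+1}$ it differs from $-hH_{r+1}\widehat\rho_{r+1}$ by a holomorphic vector. Lemma \ref{L1}(a) gives the relation for $i=r$.

Finally, $H'_{r-1}$ is holomorphic off $\Delta_r$, and
\[ H'_{r-1}=H_r+H'_r/h=H_r+\ell^*H'_r+H'_r\widehat\tau . \]
The first two terms on the right are holomorphic near $\Delta_r$. Lemma \ref{L1}(a) gives the relation for $i=r-1$, and the induction is complete. \hfill$\Box$

\section{Proof of Theorem \ref{T3}}

Let $\lambda$ be the sorting permutation of $\bn$, and let $h_{ik},\rho_i$ be given by Lemma \ref{L4}. Put
\[ \rho_0=f_{\lambda(0)}\sigma_0,\qquad\nu_i=n_{\lambda(i)},\qquad N_i=\nu_i+\dots+\nu_m,\qquad N=|\bn|, \]
with $N_{m+1}=0$ and $\Delta_{-1}=\Delta_{m+1}=\emptyset$. Let $V_i$ correspond to $E_k=\{p:\deg p<\nu_k\}$.

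We write $A\lesssim B$ off a set if, on each compact subset of its complement in $\C$, the inequality $A\le CB$ holds with $C$ independent of $\bn$. We write $A\asymp B$ if both $A\lesssim B$ and $B\lesssim A$. There are finitely many permutations, so $C$ may depend on $\lambda$.

We use the functions of the second kind of Gonchar, Rakhmanov and Sorokin \cite{GRS}:
\[ \Psi_0=Q_\bn,\qquad\Psi_{i+1}=\Ca(\Psi_i\rho_i),\quad i=0,\dots,m. \]
The next lemma adapts known facts about them (see \cite{GRS,ALR}) to our setting.

\begin{lemma}\label{L6}
There are real polynomials $W_{-1}=1$, $W_0=Q_\bn$, $W_1,\dots,W_{m+1}$ such that $W_i$ has degree $N_i$ and has all its zeros in $\Delta_i$ for $i\ge0$. For $i=0,\dots,m$ and every real polynomial $q$ of degree at most $N_i$, they satisfy
\begin{equation}\label{size}
|\Psi_{i+1}|\asymp\Big|\frac{W_{i+1}}{W_i}\Big|,\qquad
\Big|\frac q{W_i}\Big|^2\lesssim\max_{\Delta_i}\frac{q^2}{|W_{i-1}W_{i+1}|}\qquad\text{off }\Delta_i .
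\end{equation}
The constants do not depend on $q$.
\end{lemma}

{\bf Proof.} By definition, $\Psi_0$ is orthogonal to $V_0$ with respect to $\rho_0$. For $A\in V_{i+1}$, Fubini's theorem gives
\[ \int\Psi_{i+1}A\,d\rho_{i+1}=-\int\Psi_i\,\Ca(A\rho_{i+1})\,d\rho_i . \]
By (\ref{V}) and induction, $\Psi_i$ is orthogonal to $V_i$ with respect to $\rho_i$. Hence $\Psi_{i+1}=\mathcal O(z^{-\nu_i-1})$. Also, by Lemma \ref{L5}, $\Psi_i$ has at least $N_i$ sign changes in the interior of $\Delta_i$.

Let $Z_i$ be the number of zeros of $\Psi_i$ in $\C\setminus\Delta_{i-1}$. Then $Z_0=N_0$, and Lemma \ref{L1}(b) gives $Z_{i+1}\le Z_i-\nu_i$. Thus $Z_i=N_i$ for all $i$. Let $W_i$ have these zeros, and define the positive measures
\[ d\mu_i=\Big|\frac{\Psi_i}{W_iW_{i+1}}\Big|\,d|\rho_i| . \]
Normalize $W_1,\dots,W_{m+1}$ successively by $\int W_i^2\,d\mu_i=1$, $i=0,\dots,m$.

By Lemma \ref{L1}(b) with $w=W_{i+1}$, the polynomial $W_i$ is orthogonal with respect to $\mu_i$ to all polynomials of lower degree, and $\Psi_{i+1}/W_{i+1}=\pm\Ca(W_i\mu_i)$. Consequently,
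\[ q\,\Psi_{i+1}/W_{i+1}=\pm\Ca(qW_i\mu_i),\qquad\deg q\le N_i . \]
For $q=W_i$, the right side is, up to sign, the Cauchy transform of a probability measure on $\Delta_i$. Its modulus is $\asymp1$ off $\Delta_i$, which gives the first estimate. That estimate, with $i-1$ in place of $i$, shows that $d\mu_i\asymp d|\rho_i|/|W_{i-1}W_{i+1}|$; for $i=0$ this is an equality. The second estimate now follows from the Cauchy--Schwarz inequality. \hfill$\Box$

\begin{lemma}\label{L7}
Let $P$ be a nonzero real polynomial with all its zeros in $\Delta=[a,b]$, and let $0\le\alpha\le1$. There is a real polynomial $p$ of degree $\lfloor\alpha\deg P\rfloor$ such that $|p|\asymp|P|^\alpha$ off $\Delta$, with constants independent of $P$.
\end{lemma}

{\bf Proof.} We may assume that $P$ is monic. Let $n(t)$ be the number of its zeros in $(-\infty,t]$. Take $p$ monic with counting function $\lfloor\alpha n(t)\rfloor$. Then $F=\lfloor\alpha n\rfloor-\alpha n$ satisfies $|F|\le1$, and
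\[ \log\frac{|p(z)|}{|P(z)|^\alpha}=F(b)\log|z-b|-\int_a^bF(t)\operatorname{Re}\frac1{t-z}\,dt . \]
The right side is bounded on compact sets off $\Delta$, uniformly in $P$. \hfill$\Box$

\medskip
The following inequality takes the place of all conditions on the multi-indices.

\begin{lemma}\label{L8}
For $i=0,\dots,m$, we have $|W_{i+1}|^{1/(i+2)}\lesssim|W_i|^{1/(i+1)}$ off $\Delta_i$.
\end{lemma}

{\bf Proof.} We use induction on $i$. By Lemma \ref{L7}, choose $q_1,q_2$ with
\[ |q_1|^2\asymp|W_{i+1}|\ \text{ off }\Delta_{i+1},\qquad|q_2|^2\asymp|W_i|^{i/(i+1)}\ \text{ off }\Delta_i . \]
Then $\deg(q_1q_2)\le N_{i+1}/2+N_i/2\le N_i$. For $i=0$ take $q_2=1$, so that $q_2^2/W_{-1}=1$.

For $i\ge1$, the induction hypothesis gives $|q_2|^2\lesssim|W_{i-1}|$ on a fixed contour that surrounds $\Delta_i$ and leaves $\Delta_{i-1}$ outside. The function $q_2^2/W_{i-1}$ is holomorphic inside this contour, so the bound holds on $\Delta_i$ as well. Also $q_1^2\asymp|W_{i+1}|$ on $\Delta_i$. Thus (\ref{size}) with $q=q_1q_2$ yields
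\[ |W_{i+1}|\,|W_i|^{i/(i+1)}\lesssim|W_i|^2\qquad\text{off }\Delta_i\cup\Delta_{i+1}. \]
This is the required inequality. It extends across $\Delta_{i+1}$ by the maximum principle, applied to $W_{i+1}^{i+1}/W_i^{i+2}$. \hfill$\Box$

\medskip
{\bf Proof of Theorem \ref{T3}.} For $i\le k$, put $R_{ik}=\Ca(\Psi_ih_{ik}\rho_i)$. Then $R_{ii}=\Psi_{i+1}$ and $R_{0k}=Q_\bn\widehat s_{\lambda(k)}-P_{\bn,\lambda(k)}$. For $i<k$ and $z\notin\Delta_{i+1}$, formula (\ref{h}) and Fubini's theorem give
\begin{equation}\label{R}
\int\Psi_i(t)\,\frac{h_{ik}(z)-h_{ik}(t)}{z-t}\,d\rho_i(t)=\ell_{ik}'\int\Psi_i\,d\rho_i+R_{i+1,k}(z)=R_{i+1,k}(z),
\end{equation}
where $\ell'_{ik}$ is the derivative of $\ell_{ik}$. Indeed, $\ell'_{ik}\ne0$ requires $\lambda(i)>\lambda(k)$. In that case $\nu_i>\nu_k\ge0$, so $\int\Psi_i\,d\rho_i=0$. Hence
\[ R_{ik}=h_{ik}\Psi_{i+1}-R_{i+1,k}. \]

We claim that
\begin{equation}\label{Rb}
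|R_{ik}|\lesssim|W_i|^{1/(i+1)}\qquad\text{off }\Delta_i .
\end{equation}
By (\ref{size}) and Lemma \ref{L8}, this bound holds for $\Psi_{i+1}$, which settles the case $i=k$. Assume it for $R_{i+1,k}$. By Lemma \ref{L8} and the last identity, (\ref{Rb}) holds off $\Delta_i\cup\Delta_{i+1}$. It extends across $\Delta_{i+1}$ by the maximum principle, applied to the $(i+1)$-th power of $R_{ik}$ divided by $W_i$. The claim follows by downward induction.

For $i=0$, (\ref{Rb}) says that $\widehat s_k-P_{\bn,k}/Q_\bn$ is bounded on $|\varphi|=\eta$, uniformly in $\bn$. This function is holomorphic off $\Delta_0$ and vanishes at $\infty$ to order at least $|\bn|+n_k+1$. Schwarz's lemma gives (\ref{markov}).

We turn to the quadrature rules. Let $x_j=x_{\bn,j}$, and let
\[ l_j(t)=\frac{Q_\bn(t)}{Q_\bn'(x_j)(t-x_j)},\qquad\beta_j=\beta_{\bn,\lambda(0),j}=\int l_j\,d\rho_0 . \]
The $x_j$ are the Gaussian nodes of $\mu_0=|\rho_0/W_1|$, and $\deg(l_jW_1)\le2N-1$. Therefore $\beta_j$ has the sign of $\rho_0$, and
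\begin{equation}\label{beta}
|\beta_j|=|W_1(x_j)|\int l_j^2\,d\mu_0\ge\frac{|W_1(x_j)|}{|\Delta_0|^2\,Q_\bn'(x_j)^2},
\end{equation}
where $|\Delta_0|$ is the length of $\Delta_0$. In particular, $\sum_j|\beta_j|=|\rho_0|(\Delta_0)$. For $k\ge1$, formula (\ref{R}) with $i=0$ and $z=x_j$ gives
\begin{equation}\label{weights}
\beta_{\bn,\lambda(k),j}=\int l_jh_{0k}\,d\rho_0=h_{0k}(x_j)\,\beta_j+\frac{R_{1k}(x_j)}{Q'_\bn(x_j)} .
\end{equation}

To estimate the last term, we improve (\ref{Rb}) for $i=1$. By Lemma \ref{L8}, $|W_1/W_0^2|\lesssim1$ off $\Delta_0$. This function vanishes at $\infty$ to order at least $N$. By Schwarz's lemma, there is $\theta<1$, independent of $\bn$, such that $|W_1|^{1/2}\lesssim\theta^N|W_0|$ on a fixed neighborhood of $\Delta_1$. Inserting this in the step $i=1$ of the proof of Lemma \ref{L8}, we get
\[ |W_2|\lesssim\theta^N|W_1|^{3/2}\qquad\text{off }\Delta_1 . \]
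So $|\Psi_2|\lesssim\theta^N|W_1|^{1/2}$ off $\Delta_1$. If $k\ge2$, then (\ref{Rb}) also gives $|R_{2k}|\lesssim\theta^{N/3}|W_1|^{1/2}$ off $\Delta_1\cup\Delta_2$. Using the maximum principle as before, we conclude that
\[ |R_{1k}|\lesssim\theta^{N/3}|W_1|^{1/2}\qquad\text{off }\Delta_1, \]
and in particular on $\Delta_0$. By (\ref{beta}),
\[ \sum_j\Big|\frac{R_{1k}(x_j)}{Q_\bn'(x_j)}\Big|\lesssim\theta^{N/3}\sum_j|\beta_j|^{1/2}\lesssim\theta^{N/3}\sqrt N\longrightarrow0 . \]
Together with (\ref{weights}), this bounds the sums $\sum_j|\beta_{\bn,k,j}|$.

Finally, consider the multi-indices with a given sorting permutation $\lambda$. The measures $\sum_j\beta_j\delta_{x_j}$ have constant sign, and they have the same moments as $\rho_0$ up to order $N-1$. So they converge weakly to $\rho_0$ as $N\to\infty$. The function $gh_{0k}$ is bounded and continuous $\rho_0$-almost everywhere. Hence
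\[ \sum_j\beta_j\,h_{0k}(x_j)\,g(x_j)\longrightarrow\int gh_{0k}\,d\rho_0=\int g\,ds_{\lambda(k)} . \]
By (\ref{weights}), the sums $\sum_j\beta_{\bn,\lambda(k),j}\,g(x_j)$ have the same limit. As there are finitely many permutations, the theorem follows. \hfill$\Box$

\end{document}
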